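\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\M}{\mathcal M}
\newcommand{\eo}{e_{\mathrm{orb}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[The Erd\H os--Tur\'an problem for polynomials]
{The Erd\H os--Tur\'an problem for polynomials via intersection theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a lower bound, quadratic in $n$, for the degree of a complex
rational curve in the moduli space $\overline{\M}_{0,n}$ which meets the
interior and along which no set of more than $3n/4$ marked points stays
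constant. Two applications follow. First, if $A$ and $B$ are sets of $k$
complex polynomials whose sums $a+b$ are non-zero and not all
proportional, then these sums have together at least $k/64$ distinct
roots, whatever their degrees. Secondly, a non-constant family of
$n$-pointed rational curves over $\PP^1$ degenerates at no fewer than
$2+3n/16$ points. Both bounds are optimal up to the constant factor. They
determine the order of growth in the problems of Erd\H os--Tur\'an and of
Lenstra over $\CC(t)$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction/Main results}

\subsection{Background}
In 1934, Erd\H os and Tur\'an \cite{ET} showed that the pairwise sums of
$k$ distinct positive integers have together at least $c\log k$ prime
factors. Gy\H ory, Stewart and Tijdeman \cite{GST} proved the same for
the sums $a+b$, where $a$ and $b$ run through two sets of size $k$. An
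interval of integers gives about $k/\log k$ primes, up to a constant
factor, and the problem is to find the true order of growth. Its
function field form reads as follows.

\begin{ques}\label{q1}
Let $A,B\subset\CC[t]$ have $k$ elements each. Suppose that the sums
$a+b$ are non-zero and not all proportional. How few distinct roots can
$\prod_{a\in A,\,b\in B}(a+b)$ have?
\end{ques}

Here two functions are \textbf{proportional} if their ratio lies in
$\CC^*$. The degrees of the polynomials are unrestricted.

A related problem comes from Lenstra's work on Euclidean number fields
\cite{Len}. It asks for the size of the largest set whose differences are
all units. To state it over $\CC(t)$, let $S\subset\PP^1(\CC)$ be finite.
An \textbf{$S$-unit} is a non-zero function whose zeros and poles lie in
$S$. A finite set $P\subset\PP^1(\CC(t))$ is \textbf{$S$-exceptional} if
all its cross-ratios are $S$-units. When $P$ contains $0,1,\infty$, this
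is Lenstra's condition on its finite elements. The set $P$ is
\textbf{constant} if all its cross-ratios lie in $\CC$. Constant sets can
be arbitrarily large, so they must be excluded.

\begin{ques}\label{q2}
What is the largest size $L(s)$ of a non-constant set which is
$S$-exceptional for some $S$ with $s$ points?
\end{ques}

An ordered $S$-exceptional set of size $n$, taken up to M\"obius
transformations, is a morphism $\PP^1\setminus S\to\M_{0,n}$. So Question
\ref{q2} also asks for the least number of singular fibres of a family of
pointed rational curves. For curves of positive genus, the corresponding
question was studied by Beauville \cite{Bea} and Tan \cite{Tan}.

The classical approach to both questions is to count solutions of unit
equations. Evertse's bound \cite{Ev} for function fields is exponential
in $s$. It leads to a logarithmic lower bound in Question \ref{q1} and to
an exponential upper bound in Question \ref{q2}.

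\subsection{Overview of the paper}
We show that the growth is linear in both questions.

\begin{thm}\label{main1}
Under the hypotheses of Question \ref{q1}, the product
$\prod(a+b)$ has at least $k/64$ distinct roots. For every $k\ge2$ there
are such sets for which it has exactly $k$ distinct roots.
\end{thm}

The case of a single set, which is the one treated by Erd\H os and
Tur\'an, follows.

\begin{cor}\label{single}
Let $A\subset\CC[t]$ have $k\ge4$ elements and span a vector space of
dimension at least two. If the product of the sums $a+a'$ over distinct
$a,a'\in A$ is non-zero, then it has at least $\lfloor k/2\rfloor/64$
distinct roots.
\end{cor}

\begin{thm}\label{main2}
For every $s\ge3$ we have
$$2s-2\le L(s)\le\tfrac{16}{3}(s-2).$$
\end{thm}

\begin{exa}\label{cyc}
Let $\mu_m$ be the group of $m$-th roots of unity. The set
$\{0,\infty\}\cup\mu_m\cup t\mu_m$ has $2m+2$ elements and is
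$S$-exceptional for $S=\{0,\infty\}\cup\mu_m$. This gives the lower bound
in Theorem \ref{main2}. The sets $A=t\mu_k$ and $B=-\mu_k$ give the last
assertion of Theorem \ref{main1}.
\end{exa}

\begin{exa}\label{charp}
Both theorems fail in positive characteristic. The $q^2$ polynomials of
degree at most one over $\FF_q$ form an $S$-exceptional set for
$S=\PP^1(\FF_q)$. For $q\ge3$, take disjoint subsets $A$ and $-B$ of size
$k=\lfloor q^2/2\rfloor$. The sums then have at most $q$ roots in all. An
argument valid in every characteristic can therefore give no more than
the order $\sqrt k$ in Question \ref{q1}.
\end{exa}

In Section \ref{s:int} we regard a set $P$ of size $n$ as a family of
sections of a ruled surface. We compute the degrees
$\psi_1,\dots,\psi_n$ of the cotangent classes from the points where the
sections meet. In Section \ref{s:MY} we combine this computation with the
orbifold Miyaoka--Yau inequality. Here is the genus zero case of the
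resulting Theorem \ref{lower}.

\begin{thm}\label{main3}
Let $P\subset\PP^1(\CC(t))$ have $n\ge4$ elements, and suppose that it
has no constant subset with more than $3n/4$ elements. Then
$$\sum_i\psi_i\ge\frac{n^2}{16}
\qquad\text{and}\qquad \max_i\psi_i\ge\frac{3n}{16}.$$
\end{thm}

We then bound the same degrees from above in terms of $s$. Theorem
\ref{upper} does this when only the meetings between two halves of $P$
are confined to $S$. Theorem \ref{braid} gives a sharp bound when all
meetings are confined to $S$. The applications are in Section
\ref{s:app}, where Theorem \ref{main1} is proved over every complex
function field of one variable, with a constant depending on the genus.

We determine the orders of growth but not the best constants, and we
obtain nothing about the integer problems. In particular we cannot answer
the following.

\begin{ques}
Is $L(s)=2s-2$ for all $s\ge3$?
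\end{ques}

\subsection{Related works}
For polynomials of degree at most one, Question \ref{q2} concerns the
number of directions determined by a finite set in an affine plane.
Linear bounds are known in that case: see Ungar \cite{Ung} for the real
plane and Sz\H onyi \cite{Sz} for planes over prime fields. In degree
one, the two inequalities of Theorem \ref{main3} are forms of Beck's
theorem and of the weak Dirac conjecture \cite{Beck}. What is new here is
that the bounds hold in all degrees, with constants independent of the
degree.

The use of the Miyaoka--Yau inequality for line arrangements is due to
Hirzebruch \cite{Hir}. The device of giving each of $n$ curves a weight
of order $1/n$, so as to obtain a quadratic number of incidences, is due
to Langer \cite[Section 11]{Lan}. Urz\'ua \cite{Urz} related arrangements
of sections of ruled surfaces to curves in $\overline{\M}_{0,n}$ and
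studied their logarithmic Chern numbers. The weight $1/2$ in Theorem
\ref{upper} corresponds to a double cover, and that argument is close in
spirit to Tan's use of Miyaoka's inequality \cite{Tan}.

Theorem \ref{braid} is an inequality of Milnor--Wood type, and we claim
no novelty for it. Compare the bounds of \cite{BKM} on self-intersections
of sections of Lefschetz fibrations.

Finally, we recall a recent announcement of a lower bound of order
$\sqrt k$ in the integer problem for a single set, although we cannot
supply a reference. As we remember it, it rests on the positivity of
$p$-adic quadratic forms like the left hand side of \eqref{pair} below.
That positivity is one ingredient of our proof. By Example \ref{charp},
it cannot give a linear bound on its own.

\section{Preliminaries}

\subsection{Configurations and their models}
From now on $C$ is a smooth projective complex curve of genus $g$, and
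$K=\CC(C)$. The notions of $S$-unit, constant set and $S$-exceptional set
are defined over $K$ as above. A \textbf{configuration} is a set
$P=\{x_1,\dots,x_n\}\subset\PP^1(K)$ with $n\ge4$ elements. A subset is
constant exactly when some element of $PGL_2(K)$ maps it into
$\PP^1(\CC)$.

A \textbf{model} is a $\PP^1$-bundle $\pi:Y\to C$ with generic fibre
$\PP^1_K$. Each $x_i$ extends to a section $\sigma_i\subset Y$. We write
$F$ for the numerical class of a fibre, and put
$$W=\sum_i\sigma_i^2 .$$
The difference of two sections is numerically a multiple of $F$. Hence
\begin{equation}\label{two}
2\,\sigma_i\cdot\sigma_j=\sigma_i^2+\sigma_j^2,
\end{equation}
and the class $h=\sigma_i-\frac12\sigma_i^2F$ does not depend on $i$.
Using adjunction we get
\begin{equation}\label{classes}
h^2=0,\quad h\cdot F=1,\quad K_Y\equiv-2h+(2g-2)F,\quad
\sum_i\sigma_i\equiv nh+\frac W2F.
\end{equation}
Summing \eqref{two} over $i<j$ shows that $W\ge0$.

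\begin{defi}
A model is \textbf{balanced} if no point of $Y$ lies on more than $n/2$
of the sections.
\end{defi}

\begin{lemma}\label{balance}
Every model can be made balanced by elementary transformations, performed
only in fibres containing a point on more than $n/2$ sections.
\end{lemma}
\begin{proof}
Blow up a point lying on $m>n/2$ sections and contract the strict
transform of its fibre. This lowers $m$ self-intersections by one and
raises the other $n-m$ by one. The non-negative integer $W$ decreases, so
the process stops.
\end{proof}

\begin{lemma}\label{Wlarge}
If $P$ has no constant subset with more than $3n/4$ elements, then
$W\ge n/2$ in every model.
\end{lemma}
\begin{proof}
By \eqref{two}, the numbers $\sigma_i^2$ have the same parity, and any
two of them have a non-negative sum. If one is negative, equal to $-e$,
then $W\ge e(n-2)\ge n/2$. If all are positive, then $W\ge n$.

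In the remaining case they are even and non-negative. The sections with
$\sigma_i^2=0$ are pairwise disjoint. Their cross-ratios have no zeros,
so they form a constant subset. Thus at least $n/4$ sections have
$\sigma_i^2\ge2$.
\end{proof}

\subsection{The orbifold Miyaoka--Yau inequality}
Let $Z$ be a smooth projective complex surface and let $D=\sum a_iD_i$,
where the $D_i$ are distinct irreducible curves and $a_i\in(0,1]$ are
rational. Assume that $(Z,D)$ is log canonical. Langer \cite{Lan}
attaches a local orbifold Euler number $e(z)$ to each $z\in Z$. It equals
$1$ outside the support of $D$, and $1-a_i$ at a smooth point of the
support lying on $D_i$. The number $\eo(Z,D)$ is the integral of the
function $e$ with respect to the topological Euler characteristic.

\begin{thm}[Langer {\cite[Theorem 0.1, Sections 5 and 8]{Lan}}]
\label{langer}
Let $(Z,D)$ be as above.
\begin{enumerate}
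\item If a positive multiple of $K_Z+D$ is linearly equivalent to an
effective divisor, then $(K_Z+D)^2\le3\,\eo(Z,D)$.
\item At every point, $e(z)\le(1-\frac12\operatorname{mult}_zD)^2$.
\item If exactly two smooth branches pass through $z$, and they are
transverse with coefficients $a$ and $b$, then $e(z)=(1-a)(1-b)$.
\end{enumerate}
\end{thm}

A divisor satisfying the hypothesis on $K_Z+D$ in (1) will be called
\textbf{$\QQ$-effective}.

\section{Intersections of sections in ruled surfaces}\label{s:int}

Fix a configuration $P$ and a balanced model $Y$. Blow up every point
lying on at least two sections, and repeat with the strict transforms
until they are disjoint. Call the resulting surface $X$.

The centres of these blow-ups, including the infinitely near ones, are
the \textbf{collisions}. For a collision $q$, let $I(q)$ be the set of
indices of the sections through $q$, and let $m_q=|I(q)|$. Thus
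$2\le m_q\le n/2$, and $I(q')\subset I(q)$ if $q'$ is infinitely near to
$q$.

A section meets each fibre transversally at a smooth point. So every
centre is a smooth point of its fibre, and at every stage the fibres are
reduced trees of smooth rational curves. We write $E_q$ for the total
transform of the exceptional curve of $q$. The divisors $E_q$ are
reduced and pairwise orthogonal, and $E_q^2=-1$.

\begin{defi}
Let $\tilde\sigma_i\subset X$ be the strict transform of $\sigma_i$. We
set $\psi_i=-\tilde\sigma_i^2$ and $\Psi=\sum_i\psi_i$.
\end{defi}

\begin{lemma}\label{Yi}
For each $i$ there is a model $Y_i$ with the following properties.
\begin{enumerate}
\item The $i$-th section has self-intersection $-\psi_i$ and meets no
other section.
\item No point lies on all of the other $n-1$ sections.
\end{enumerate}
Moreover $\psi_i\ge0$, and $\psi_i\ge1$ if $P$ is not constant.
\end{lemma}
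\begin{proof}
In each fibre of $X$, keep the component met by $\tilde\sigma_i$. A leaf
of a reducible reduced fibre is a $(-1)$-curve, so the other components
can be contracted one at a time. They are disjoint from
$\tilde\sigma_i$, which gives (1).

If the kept component comes from a fibre of $Y$, then (2) holds because
$n/2<n-1$. Otherwise it is the exceptional curve of a collision $q$ with
$i\in I(q)$. The sections with index outside $I(q)$ then land at the node
joining it to the preceding component, and those with index in
$I(q)\setminus\{i\}$ land elsewhere. Both sets are non-empty, so (2)
holds again.

By (1) and \eqref{two}, any two of the other sections have intersection
number $\psi_i$ in $Y_i$. Hence $\psi_i\ge0$. If $\psi_i=0$, all sections
are disjoint and $P$ is constant.
\end{proof}

By (2), a component of a fibre of $X$ which meets a section carries at
least three nodes or marked points. Stabilisation therefore changes
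nothing near the sections. So $\psi_i$ is the degree of the $i$-th
cotangent class on the curve $C\to\overline{\M}_{0,n}$, and it does not
depend on $Y$.

For $v\in\RR^n$ and a collision $q$, put $v(q)=\sum_{i\in I(q)}v_i$.

\begin{lemma}\label{pairing}
For every $v\in\RR^n$,
\begin{equation}\label{pair}
\sum_qv(q)^2=\sum_i\psi_iv_i^2+
\Big(\sum_iv_i\Big)\Big(\sum_iv_i\sigma_i^2\Big).
\end{equation}
In particular,
\begin{equation}\label{moments}
\sum_qm_q^2=\Psi+nW,\qquad \sum_qm_q=\Psi+W,\qquad
\Psi=\sum_q\frac{m_q(n-m_q)}{n-1}.
\end{equation}
\end{lemma}
\begin{proof}
On $X$ we have $\sum v_i\tilde\sigma_i=\sum v_i\sigma_i-\sum_qv(q)E_q$,
where classes on $Y$ are identified with their pull-backs. The square of
the left hand side is $-\sum\psi_iv_i^2$. By \eqref{two}, the square of
$\sum v_i\sigma_i$ is $(\sum v_i)(\sum v_i\sigma_i^2)$. This gives
\eqref{pair}.

The first identity in \eqref{moments} is the case $v=(1,\dots,1)$. The
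second is the sum of \eqref{pair} over the coordinate vectors. The third
follows by eliminating $W$.
\end{proof}

\begin{cor}\label{chain}
Let $q_1,\dots,q_l$ be distinct collisions, with $q_2,\dots,q_l$
infinitely near to $q_1$, and put $m=m_{q_1}$. Then
$$\sum_jm_{q_j}^2\le\Psi\qquad\text{and}\qquad
\frac{n-m}{mn}\sum_jm_{q_j}^2\le\max_i\psi_i.$$
\end{cor}
\begin{proof}
Take $v_i=1$ for $i\in I(q_1)$ and $v_i=-m/(n-m)$ otherwise. Then
$\sum v_i=0$ and $v(q_j)=m_{q_j}$. So \eqref{pair} gives
$\sum_jm_{q_j}^2\le\sum\psi_iv_i^2$. It remains to note that
$\psi_i\ge0$, that $|v_i|\le1$, and that $\sum v_i^2=mn/(n-m)$.
\end{proof}

\begin{exa}\label{cycpsi}
For the configuration of Example \ref{cyc}, the model
$\PP^1\times\PP^1$ is balanced. There are $m^2$ collisions of
multiplicity $2$ over $\mu_m$, and one of multiplicity $m+1$ over each of
$0$ and $\infty$. We find $\psi_i=1$ for the points $0$ and $\infty$, and
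$\psi_i=m$ for the other $2m$ points. So both bounds of Theorem
\ref{main3} have the right order.
\end{exa}

The next lemma will let us check the hypothesis of Theorem \ref{langer}.

\begin{lemma}\label{eff}
Let $Z$ be $Y$, or any surface obtained from $Y$ by performing some of
the blow-ups which lead to $X$. Let $\sigma_i'\subset Z$ be the strict
transforms of the sections. Then $K_Z-\pi^*K_C+\frac2n\sum\sigma_i'$ is
$\QQ$-effective.
\end{lemma}
\begin{proof}
Let $i\ne j$. The divisor $K_Y-\pi^*K_C+\sigma_i+\sigma_j$ has degree
zero on the fibres, so its class is pulled back from $C$. By adjunction,
its restriction to $\sigma_i$ is the class of $\sigma_j|_{\sigma_i}$. It
is therefore linearly equivalent to $\sum F_q$, where $F_q$ is the fibre
containing $q$ and the sum is over the collisions with $i,j\in I(q)$.

To obtain $K_Z-\pi^*K_C+\sigma_i'+\sigma_j'$, we add
$(1-|I(q)\cap\{i,j\}|)E_q$ for each $q$ which has been blown up. The
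coefficient is negative only if $i,j\in I(q)$. It is then $-1$, and
$F_q-E_q$ is effective. So the class is effective, and we average over
all pairs $i\neq j$.
\end{proof}

\section{Obstructions coming from the Miyaoka--Yau inequality}
\label{s:MY}

\subsection{A lower bound for the degree}
Put $\lambda=8$ if $g=0$, and $\lambda=32g$ if $g\ge1$.

\begin{thm}\label{lower}
Suppose that $P$ has no constant subset with more than $3n/4$ elements.
Then $\Psi\ge4n^2/\lambda^2$. If $g=0$, then also
$\max_i\psi_i\ge3n/16$.
\end{thm}
\begin{proof}
Suppose first that $n\le\lambda$. Lemma \ref{Yi} gives
$\Psi\ge n\ge4$, which is enough. By \eqref{moments} there is at least
one collision. Corollary \ref{chain} with $l=1$ then gives
$\max\psi_i\ge2(n-2)/n$, and this is at least $3n/16$ for $4\le n\le8$.

Now let $n>\lambda$. On a balanced model $Y$, put
$$\alpha=\lambda/n,\qquad D=\alpha\sum_i\sigma_i,\qquad w=W/n.$$
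Lemma \ref{Wlarge} gives $w\ge1/2$. We distinguish two cases.

\smallskip
\emph{Case 1: the pair $(Y,D)$ is not log canonical.}
The surface $X$ is a log resolution of the pair. Let $q$ be a collision,
and let $q_1\in Y,\ q_2,\dots,q_l=q$ be the successive centres leading to
it. Each centre lies on at most one exceptional curve. So the discrepancy
of the exceptional curve of $q$ is $\sum_j(1-\alpha m_{q_j})$. Since
$\alpha<1$, failure of log canonicity means that
$\sum_j(\alpha m_{q_j}-1)>1$ for some such chain. The inequality
$a^2\ge4(a-1)$ then gives
$$\sum_jm_{q_j}^2>\frac4{\alpha^2}=\frac{4n^2}{\lambda^2}.$$
The first assertion follows from Corollary \ref{chain}. If $g=0$, the
same corollary gives, with $m=m_{q_1}\le n/2$,
$$\max_i\psi_i\ge\frac{n-m}{mn}\max\Big(m^2,\frac{n^2}{16}\Big)
\ge\frac{3n}{16}.$$
For the last step, use the first term of the maximum when $m\ge n/4$ and
the second when $m\le n/4$.

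\smallskip
\emph{Case 2: the pair $(Y,D)$ is log canonical.}
By \eqref{classes},
$$K_Y+D\equiv(\lambda-2)h+\Big(2g-2+\frac{\lambda w}2\Big)F,\qquad
(K_Y+D)^2=(\lambda-2)(4g-4+\lambda w).$$
If $g\ge1$, then $K_Y+D$ is $\QQ$-effective by Lemma \ref{eff}, because
$K_C$ is effective and $\alpha\ge2/n$. If $g=0$, then $Y$ is a Hirzebruch
surface, on which numerical and linear equivalence agree. It has a
section $\sigma$ with $\sigma^2\le0$, so $h=\sigma-\frac12\sigma^2F$ is
$\QQ$-effective. As $w\ge1/2$, so is $K_Y+D\equiv6h+(4w-2)F$.

The function $e$ agrees with $1-\alpha\sum_i\mathbf 1_{\sigma_i}$ except
at the collisions which are points of $Y$. At such a point $q$, Theorem
\ref{langer}(2) shows that the excess is at most $\alpha^2m_q^2/4$. We
may extend the sum of these bounds to all collisions. With
\eqref{moments} this gives
$$\eo(Y,D)\le(\lambda-2)(2g-2)+
\frac{\lambda^2}4\Big(w+\frac\Psi{n^2}\Big).$$
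Theorem \ref{langer}(1) now reads
$$\frac{3\lambda^2}4\cdot\frac\Psi{n^2}\ \ge\
\lambda w\Big(\frac\lambda4-2\Big)-(\lambda-2)(2g-2).$$
For $g=0$ the right hand side is $12$. Hence $\Psi\ge n^2/4$ and
$\max\psi_i\ge n/4$. For $g\ge1$ it is at least
$\lambda(4g-1)-\lambda(2g-2)\ge\lambda^2/16$. Hence $\Psi\ge n^2/12$.
These bounds are stronger than the ones claimed.
\end{proof}

\subsection{An upper bound for the degree}
In the next theorem, sections in the same half of $P$ may meet anywhere,
and no order of contact is restricted.

\begin{thm}\label{upper}
Let $S\subset C$ have $s\ge2$ points, and put $\chi=2g-2+s$. Let $P$ be a
configuration of $n\ge34$ points, divided into two halves of equal size.
Suppose that, in some balanced model, sections from different halves meet
only over $S$. Then
$$\Psi\le8(n+6)\chi.$$
\end{thm}

Call a collision \textbf{free} if it is a point of $Y$ itself and does
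not lie over $S$. Let $N$ be the number of all collisions. We first prove
an inequality which does not involve the two halves.

\begin{lemma}\label{half}
For every configuration with a balanced model, and every $S$ with
$s\ge2$ points,
$$3\Psi-4N\le2(n-4)\chi+\frac34\sum_{q\ \mathrm{free}}m_q^2 .$$
\end{lemma}
\begin{proof}
Let $Z$ be obtained from $Y$ by blowing up exactly the collisions with
$m_q\ge3$. This makes sense because multiplicities do not increase at
infinitely near points. Let $Z_p$ be the full fibre over $p\in C$, and
set
$$D=\frac12\sum_i\sigma_i'+V,\qquad
V=\sum_{p\in S}Z_p+\sum_{q\ \mathrm{free},\ m_q\ge3}E_q .$$
The divisor $V$ is reduced. Since $s\ge2$, the divisor $K_C+S$ is
$\QQ$-effective. Since $1/2\ge2/n$, Lemma \ref{eff} shows that $K_Z+D$ is
$\QQ$-effective.

The support of $D$ has simple normal crossings away from the points where
two sections meet. Through such a point pass exactly two sections
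$\sigma_i',\sigma_j'$ and at most one component of $V$, which is
transverse to both. Locally, $D$ is the average of the reduced normal
crossing divisors $\sigma_i'+V$ and $\sigma_j'+V$. So $(Z,D)$ is log
canonical.

Put $\varepsilon_q=1$ if $q$ is free and $\varepsilon_q=0$ otherwise. By
\eqref{classes},
$$K_Z+D\equiv\Big(\frac n2-2\Big)h+\Big(\chi+\frac W4\Big)F
-\sum_{m_q\ge3}\Big(\frac{m_q}2-1-\varepsilon_q\Big)E_q,$$
and therefore
\begin{equation}\label{sq}
4(K_Z+D)^2=(n-4)(4\chi+W)-\sum_{m_q\ge3}(m_q-2-2\varepsilon_q)^2 .
\end{equation}

We turn to $\eo(Z,D)$. By Theorem \ref{langer}(3), the function $e$
vanishes on $V$, except possibly where two sections meet on $V$. There
$D$ has multiplicity $2$, so $e\le0$ by Theorem \ref{langer}(2). Thus $V$
contributes at most $0$.

The complement of $V$ is the part of $Y$ over $C\setminus S$, with the
free collisions of multiplicity at least $3$ removed. The integral of
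$1-\frac12\sum_i\mathbf 1_{\sigma_i}$ over $\pi^{-1}(C\setminus S)$ is
$(n/2-2)\chi$. Removing a point $q$ adds $m_q/2-1$. At a free collision
of multiplicity $2$ this integrand is $0$, while $e\le1/4$. Let $N_2$ be
the number of the latter collisions. Then
\begin{equation}\label{eu}
12\,\eo(Z,D)\le6(n-4)\chi+3N_2+
\sum_{q\ \mathrm{free},\ m_q\ge3}6(m_q-2).
\end{equation}

We insert \eqref{sq} and \eqref{eu} in Theorem \ref{langer}(1), and use
the identity $(m-4)^2+6(m-2)=(m-2)^2+2m$. This gives
$$(n-4)W-\sum_q(m_q-2)^2\le2(n-4)\chi+3N_2+
\sum_{q\ \mathrm{free},\ m_q\ge3}2m_q .$$
By \eqref{moments}, the left hand side equals $3\Psi-4N$. Finally,
$3=\frac34m^2$ for $m=2$, and $2m\le\frac34m^2$ for $m\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Apply \eqref{pair} to the vector equal to $1$ on one half and $-1$ on the
other. It gives $\sum_qv(q)^2=\Psi$. A free collision involves only one
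half, so $v(q)^2=m_q^2$ there. Hence
$$\sum_{q\ \mathrm{free}}m_q^2\le\Psi .$$
Since $2\le m_q\le n/2$, the last identity in \eqref{moments} gives
$N\le\frac{n-1}{2(n-2)}\Psi$. Lemma \ref{half} now yields
$$\frac{n-10}{4(n-2)}\,\Psi=
\Big(3-\frac{2(n-1)}{n-2}-\frac34\Big)\Psi\le2(n-4)\chi .$$
For $n\ge34$ we have
$\frac{(n-2)(n-4)}{n-10}=n+4+\frac{48}{n-10}\le n+6$, and the theorem
follows.
\end{proof}

\section{Obstructions coming from braid monodromy}

For exceptional sets each $\psi_i$ can be bounded separately. We use
Malyutin's twist number $\omega$ on the braid group, also known as the
fractional Dehn twist coefficient (see \cite{Mal} and \cite{FH}). It is a
real valued function, invariant under conjugation, which satisfies
$$\omega(\beta^{-1})=-\omega(\beta),\qquad
\omega(\Delta^2\beta)=\omega(\beta)+1,\qquad
|\omega(\beta\gamma)-\omega(\beta)-\omega(\gamma)|\le1,$$
where $\Delta^2$ is the full twist. It vanishes on every braid which can
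be written without using one of the standard generators or its inverse.

\begin{thm}\label{braid}
Let $P\subset\PP^1(\CC(t))$ be a non-constant $S$-exceptional
configuration, and let $s=|S|$. Then $\psi_i\le s-2$ for every $i$.
\end{thm}
\begin{proof}
A non-constant cross-ratio takes the values $0,1,\infty$, and does so
only on $S$. So $s\ge3$. Choose the coordinate $t$ so that
$\infty\notin S$.

By Lemma \ref{Yi}, the $i$-th section is the negative section of the
Hirzebruch surface $Y_i$. Its complement is the total space of
$\mathcal O(\psi_i)$. The other sections are therefore the graphs of
polynomials $f_j$ of degree at most $\psi_i$.

Suppose that the sections $f_j$ and $f_k$ meet over a point $p$. By Lemma
\ref{Yi}(2), some section $f_l$ avoids the meeting point. The cross-ratio
$(f_j-f_k)/(f_j-f_l)$ then vanishes at $p$, so $p\in S$. Thus the values
$f_j(t)$ are distinct for $t\in\CC\setminus S$, and we obtain a
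homomorphism from $\pi_1(\CC\setminus S)$ to the braid group on $n-1$
strands. As $\infty\notin S$, the coefficients of $t^{\psi_i}$ in the
$f_j$ are also distinct. So a large circle is sent to $\Delta^{2\psi_i}$,
and
$$\beta_1\cdots\beta_s=\Delta^{2\psi_i},$$
where the $\beta_r$ are conjugate to the braids of small loops around the
points of $S$.

For $p\in S$ the values $f_j(p)$ are not all equal. Along a small loop
around $p$, the strands stay in two or more disjoint discs centred at
these values. So each $\beta_r$ is conjugate to a braid which omits a
generator, and $\omega(\beta_r)=0$. It follows that
$$\psi_i=\omega(\Delta^{2\psi_i}\beta_s^{-1})
=\omega(\beta_1\cdots\beta_{s-1})\le s-2. \qedhere$$
\end{proof}

Equality holds for $2m$ of the points in Example \ref{cycpsi}.

\section{Application to sums and exceptional sets}\label{s:app}

Configurations with a large constant subset are not covered by Theorem
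\ref{lower}. They are handled by the following observation.

\begin{lemma}\label{values}
Let $z\in K\setminus\CC$, and let $R\subset\CC$ have at least two
elements. If $(z-r)/(z-r')$ is an $S$-unit for all $r,r'\in R$, then
$|R|\le|S|$.
\end{lemma}
\begin{proof}
The function $z$ takes every value $r\in R$, and takes it only on $S$.
\end{proof}

\subsection{Sums of two sets}

\begin{thm}\label{sums}
Let $S\subset C$ have $s$ points. Let $A,B\subset K$ have $k$ elements
each, and suppose that the sums $a+b$ are $S$-units which are not all
proportional. Then
$$k\le64(s-1)\quad\text{if }g=0,\qquad
k\le1024\,g^2(2g-2+s)+3\quad\text{if }g\ge1 .$$
\end{thm}
\begin{proof}
The hypotheses force $k\ge2$. They also force $s\ge2$, since there is a
non-constant $S$-unit. The sets $A$ and $-B$ are disjoint, so
$P=A\cup(-B)$ is a configuration of $n=2k$ points. Put $\chi=2g-2+s$. It
suffices to show that
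\begin{equation}\label{goal}
k\le\max(2s,\ 16,\ \lambda^2\chi+3).
\end{equation}

Suppose first that $P$ has a constant subset with more than $3n/4$
elements, and let $T$ be a maximal one. It contains more than $k/2$
elements of each of $A$ and $-B$, and so at least two of each. Choose
$\varphi\in PGL_2(K)$ with $\varphi(T)\subset\CC$.

We claim that $\varphi(x)$ is non-constant for some
$x\in P\cup\{\infty\}$. If $T\ne P$, any $x\in P\setminus T$ will do, by
maximality. If $T=P$, take $x=\infty$. Indeed, if $P\cup\{\infty\}$ were
constant, all ratios $(a+b)/(a+b')$ and $(a+b)/(a'+b)$ would be constant,
and all sums would be proportional.

By the symmetry between the two halves we may assume $x\notin-B$. Fix
$x'\in T\cap A$. For distinct $y,y'\in T\cap(-B)$, the cross-ratio
$$\frac{(x-y)(x'-y')}{(x-y')(x'-y)}$$
is an $S$-unit; the factors containing $x$ are omitted if $x=\infty$. It
is a constant multiple of
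$(\varphi(x)-\varphi(y))/(\varphi(x)-\varphi(y'))$. Lemma \ref{values}
gives $k/2<s$, which implies \eqref{goal}.

Suppose now that $P$ has no such subset. We may assume $k\ge17$.
Translate $P$ so that it contains $0$. A difference of two elements from
different halves is an $S$-unit. A difference of two elements from the
same half is a difference of two $S$-units. So all elements of $P$ are
regular outside $S$, and in $C\times\PP^1$ sections from different halves
meet only over $S$. In particular, a point which is not over $S$ lies on
at most $n/2$ sections. By Lemma \ref{balance} we can make the model
balanced without changing it over $C\setminus S$.

Theorems \ref{lower} and \ref{upper} now give
$$\frac{4n^2}{\lambda^2}\le\Psi\le8(n+6)\chi .$$
Since $n^2/(n+6)>n-6$, we get $n\le2\lambda^2\chi+6$. This is
\eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Apply Theorem \ref{sums} with $C=\PP^1$, taking for $S$ the roots of the
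product together with $\infty$. The last assertion is Example \ref{cyc}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{single}]
For distinct $a,b,c\in A$ we have $2a=(a+b)+(a+c)-(b+c)$. So the pairwise
sums span the same space as $A$, and they are not all proportional. Any
two pairs are linked by a sequence of overlapping pairs. Hence there are
distinct $a,b,c\in A$ with $a+b$ and $a+c$ not proportional. Choose two
disjoint subsets of $A$ of size $\lfloor k/2\rfloor$, one containing $a$
and the other containing $b$ and $c$. Theorem \ref{main1} applies to
them.
\end{proof}

\subsection{Exceptional sets}

\begin{proof}[Proof of Theorem \ref{main2}]
The lower bound is Example \ref{cyc}. Let $P$ be a non-constant
$S$-exceptional set of size $n$. Then $n\ge4$. If $P$ has no constant
subset with more than $3n/4$ elements, Theorems \ref{lower} and
\ref{braid} give
$$\frac{3n}{16}\le\max_i\psi_i\le s-2 .$$

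Otherwise, let $T$ be a maximal constant subset with $|T|>3n/4$. After a
M\"obius transformation we have $T\subset\CC$, and any $z\in P\setminus T$
is non-constant. For distinct $r,r'\in T$, the function $(z-r)/(z-r')$ is
a constant multiple of a cross-ratio of $P$. Lemma \ref{values} gives
$n<4s/3$, and $4s/3\le16(s-2)/3$ for $s\ge3$.
\end{proof}

\subsection{Hyperelliptic curves}
We end with a consequence for families of curves of higher genus.

\begin{cor}
A non-isotrivial hyperelliptic curve of genus $\gamma\ge2$ over $\CC(t)$,
all of whose Weierstrass points are rational, has at least
$2+\frac38(\gamma+1)$ places of bad reduction.
\end{cor}
\begin{proof}
The $2\gamma+2$ branch points form a non-constant configuration. At a
place of good reduction they specialise to the distinct branch points of
the smooth fibre, so their cross-ratios are units there. Now apply
Theorem \ref{main2}.
\end{proof}

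The curve $y^2=x(x^\gamma-1)(x^\gamma-t^\gamma)$ has genus $\gamma$ and
good reduction outside $\gamma+2$ places. So the order of growth is
optimal here as well.

\end{document}
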